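\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pd}{\partial}
\newcommand{\ff}{\mathrm{f}}

\begin{document}

\title{Monotonicity under Bending and Many-Body Bound States\\ in Quantum Waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the ground-state energy of a quantum waveguide, with hard walls or with a symmetric single-well profile, cannot increase when the guide is bent further in the sense that no chord of its axis becomes longer. This is true in the plane, and also in space if one of the two axes is planar. It holds for any number of particles with attractive pair forces, and it implies that every bent guide with straight diverging ends binds every such system. Moreover, any bend strictly lowers the energy of a particle in a soft guide coupled to a scalar quantum field with an attractive self-interaction, whatever the coupling strength.
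\end{abstract}

\noindent\emph{Mathematics Subject Classification 2020:} 81Q37 (primary); 35J10, 35P15, 81V70 (secondary).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The spectral theory of quantum waveguides is guided by the idea that bending acts as an attractive interaction; the book \cite{EK15} describes the subject and its physical background. The usual rigorous form of this idea says that a single particle in a bent, asymptotically straight guide has a bound state. For hard walls this goes back to \cite{ES89, GJ92, DE95}, and for a $\delta$ interaction supported by a curve to \cite{EI01}. Soft guides, in which the particle is held by a regular potential channel, proved more difficult. Sufficient conditions were found in \cite{Ex20, Ex22} and a special geometry was treated in \cite{KKK21}, before Exner and Vugalter \cite{EV24} established the existence for a wide class of planar curves and all mirror-symmetric profiles with a transverse bound state.

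These results compare a bent guide with the straight one, and they concern one particle. If bending really is an attraction, two further statements should be true. The first is that \emph{more bending gives more binding}. For a $\delta$ interaction this follows from the Birman--Schwinger kernel being a decreasing function of the chord length, a fact exploited in \cite{EI01} and recently in \cite{Ex26}. Once the guide has a positive width, the argument fails, since bending compresses one bank of the channel and stretches the other. We know of monotonicity results only within special families, such as V-shaped guides \cite{DLR12} or tubes of constant curvature \cite{EFK04}.

The second statement is that a bend should also trap objects with an \emph{internal structure}, such as an exciton, an atom, or a particle dressed by a quantum field. The one-particle proofs carry the threshold solution of the straight guide over to the bent one in parallel coordinates. These coordinates distort distances, so in the presence of interactions they produce terms of no definite sign. The work on several particles includes bounds on the number of repelling particles a bend can hold \cite{EV99} and examples in which attraction helps a pair to be trapped \cite{Lin06}. For a soft guide coupled to a scalar field, Alvarez and Gouttenegre \cite{AG26} have located the essential spectrum and derived an abstract binding condition, leaving the existence of geometrically induced bound states open.

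In this paper we prove both statements, and we deduce the second from the first. The main step uses no trial function. We discretize the Feynman--Kac integral and express its change under bending by integrals over a space with two additional dimensions. The terms of this formula are labelled by forests, and they are all non-negative except for those which vanish in the limit because the guide does not overlap itself. To get strict binding we observe that every non-straight curve is more bent than a line with a short, rapidly oscillating wrinkle, and that such a wrinkle acts as a local widening of the guide.

Several ingredients come from other fields. Monotonicity of a ground-state energy under contraction was proved by Lieb \cite{Li82} for one-electron molecules, where the Coulomb potential is a superposition of Gaussians. The use of two additional dimensions to handle contractions is due to Bezdek and Connelly \cite{BC02}. Identities relating integrals in dimensions $d$ and $d+2$ through forests were found by Brydges and Imbrie \cite{BI03}, and their derivation from Gaussian integrals and the matrix-tree theorem is explained by Cardy \cite{Ca23}. Our Lemma~\ref{l:lift} combines these ideas.

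The method has its restrictions. All potentials must be monotone functions of the distance, so we do not cover the non-monotone or asymmetric profiles admitted in \cite{EV24}. In three dimensions one of the two curves compared has to be planar; this does not limit the binding results, because the wrinkle is planar.

The results are stated in the next section. In Sec.~\ref{s:first} we prove the geometric inequality on which everything rests, and in Sec.~\ref{s:second} we turn it into a spectral one. Binding of interacting particles is established in Sec.~\ref{s:binding}, and the quantum field is treated in Sec.~\ref{s:field}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Statement of the problem and main results}

Let $d\in\{2,3\}$ and $a>0$. The axis of the guide is a curve $\Gamma:I\to\R^d$ parametrized by arc length, where $I$ is a compact interval or $\R$. We write $\Omega^r_\Gamma:=\{x\in\R^d:\dist(x,\Gamma)<r\}$ and suppose that
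\begin{itemize}
\item[(s1)] $\Gamma$ is $C^1$ and piecewise $C^2$, with $|\Gamma''|\le a^{-1}$,
\item[(s2)] $|\Gamma(s)-\Gamma(s')|\ge 2a$ whenever $|s-s'|\ge\pi a$.
\end{itemize}
The two bounds express the usual requirement that $\Omega^a_\Gamma$ does not overlap itself, that is, that each of its points has a unique nearest point on the curve. One implication is contained in Lemma~\ref{l:convex} below, and the other, which we do not use, follows from \cite[Theorem~1]{BLW19}. When discussing the discrete spectrum we add the assumption
\begin{itemize}
\item[(s3)] $I=\R$, and outside a compact set $\Gamma$ consists of two halflines which do not point in the same direction.
\end{itemize}
For two curves defined on the same interval we say that $\Gamma_1$ is \emph{more bent} than $\Gamma_0$, and write $\Gamma_1\preceq\Gamma_0$, if
\[
|\Gamma_1(s)-\Gamma_1(s')|\le|\Gamma_0(s)-\Gamma_0(s')|\quad\text{for all }s,s'\in I.
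\]
Every infinite curve is more bent than the straight line, which we denote by $\Lambda$.

The guide contains $N\ge1$ particles with masses $m_j>0$. The channel profiles $v_j$ and the pair potentials $w_{ij}$ satisfy the following conditions:
\begin{itemize}
\item[(p1)] $v_j:[0,\infty)\to\R$ is non-decreasing, vanishes on $[a,\infty)$, and is not zero a.e.,
\item[(p2)] $w_{ij}:(0,\infty)\to\R$ is non-decreasing, tends to zero at infinity, and $w_{ij}(|\cdot|)\in L^2_{\mathrm{loc}}(\R^d)$.
\end{itemize}
Thus the forces are attractive; some of the $w_{ij}$ may vanish, and for $d=3$ the Coulomb attraction is allowed. Level sets of a distance function have measure zero, so we may take all these functions right-continuous. We put
\[
T:=-\sum_{j}\frac{\Delta_j}{2m_j},\qquad W:=\sum_{i<j}w_{ij}(|x_i-x_j|),\qquad V_\Gamma:=\sum_jv_j(\dist(x_j,\Gamma)).
\]
The Hamiltonian $H_\Gamma$ of the \emph{soft} guide is $T+W+V_\Gamma$ on $L^2(\R^{dN})$, with the form domain $H^1(\R^{dN})$. That of the \emph{hard} guide is $T+W$ on $L^2((\Omega^a_\Gamma)^N)$, with the form domain $H^1_0((\Omega^a_\Gamma)^N)$. In both cases $Q_\Gamma$ denotes the quadratic form and
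\[
E(\Gamma):=\inf\sigma(H_\Gamma).
\]
No statistics is imposed; as usual, $E(\Gamma)$ is also the ground-state energy of identical bosons. For $N=1$, $d=2$ and $2m_1=1$ the soft Hamiltonian is an operator of the type studied in \cite{EV24}.

\begin{theorem}[monotonicity under bending]\label{th:mono}
Assume {\rm(p1)} and {\rm(p2)}. Let $\Gamma_1\preceq\Gamma_0$ be curves satisfying {\rm(s1)} and {\rm(s2)}, at least one of which lies in a plane. Then the following claims hold:

{\rm(a)} $E(\Gamma_1)\le E(\Gamma_0)$, for both soft and hard guides.

{\rm(b)} If $I$ is compact and the guide is hard, then $\operatorname{Tr}\ee^{-tH_{\Gamma_1}}\ge\operatorname{Tr}\ee^{-tH_{\Gamma_0}}$ for all $t>0$.
\end{theorem}

Schur's classical comparison theorem says that a convex planar arc has a chord no longer than that of any arc of the same length and pointwise smaller or equal curvature. This gives a version of the result in terms of curvature.

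\begin{corollary}\label{c:schur}
Assume {\rm(p1)} and {\rm(p2)}, and let $\Gamma_0,\Gamma_1$ satisfy {\rm(s1)} and {\rm(s2)}. If $\Gamma_1$ is planar with signed curvature $\kappa\ge0$, $\int_I\kappa\,\D s\le\pi$, and $|\Gamma_0''|\le\kappa$, then $E(\Gamma_1)\le E(\Gamma_0)$.
\end{corollary}

In other words, a convex bend binds at least as strongly as any guide obtained from it by reducing the curvature, reversing its sign on a part of the curve, or adding torsion.

\begin{theorem}[binding of interacting particles]\label{th:bind}
Assume {\rm(p1)} and {\rm(p2)}, and let $\Gamma:\R\to\R^d$ be a non-straight curve, not necessarily planar, satisfying {\rm(s1)} and {\rm(s2)}. Then for both soft and hard guides we have:

{\rm(a)} $E(\Gamma)<E(\Lambda)$.

{\rm(b)} If {\rm(s3)} holds too, $E(\Gamma)$ is a simple isolated eigenvalue of $H_\Gamma$.
\end{theorem}

For instance, a hydrogen atom with a nucleus of finite mass is trapped by any bend of a circular tube with straight diverging ends, whatever the ratio of the tube radius to the Bohr radius.

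The last result concerns one particle in a soft guide with a profile $v$ satisfying (p1), coupled to a scalar field. On the tensor product of $L^2(\R^d)$ with the bosonic Fock space over $L^2(\R^d)$ we consider
\[
H^\ff_\Gamma:=-\Delta+v(\dist(x,\Gamma))+\int\omega(p)b^*(p)b(p)\,\D p+\int\lambda(p)\big(\ee^{ip\cdot x}b(p)+\ee^{-ip\cdot x}b^*(p)\big)\D p,
\]
where $\omega(p)=\sqrt{p^2+m^2}$ with $m\ge0$, or $\omega$ is a positive constant. We put $E^\ff(\Gamma):=\inf\sigma(H^\ff_\Gamma)$ and assume that the self-interaction of the particle is attractive:
\begin{itemize}
\item[(p3)] $\lambda$ is real and radial, $\lambda$ and $\lambda/\sqrt\omega$ belong to $L^2(\R^d)$, and for every $t\in\R$ the function $K(x,t):=\int\lambda(p)^2\ee^{-\omega(p)|t|}\ee^{ip\cdot x}\,\D p$ is non-increasing in $|x|$.
\end{itemize}
This puts no restriction on the size of $\lambda$. The monotonicity holds for the Nelson coupling $\lambda=\hat\varrho/\sqrt{2\omega}$ with any radially non-increasing charge density $\varrho\ge0$. Indeed, the formula
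\[
\frac{\ee^{-\omega|t|}}{2\omega}=\int_0^\infty(4\pi u)^{-1/2}\,\ee^{-t^2/4u-u\omega^2}\,\D u
\]
represents $K(\cdot,t)$ as a positive superposition of convolutions of $\varrho*\varrho$ with Gaussians. It also holds for the three-dimensional Fr\"ohlich polaron with a Gaussian cutoff.

\begin{theorem}[particle coupled to a field]\label{th:field}
Assume {\rm(p1)} and {\rm(p3)}.

{\rm(a)} For curves as in Theorem~\ref{th:mono} we have $E^\ff(\Gamma_1)\le E^\ff(\Gamma_0)$.

{\rm(b)} For any non-straight $\Gamma:\R\to\R^d$ satisfying {\rm(s1)} and {\rm(s2)} we have $E^\ff(\Gamma)<E^\ff(\Lambda)$.
\end{theorem}

\begin{remark}
For $d=2$, $\omega=\sqrt{p^2+m^2}$ with $m>0$, and a $C^4$ curve satisfying (s1)--(s3), the HVZ theorem of \cite{AG26} gives $\inf\sigma_{\mathrm{ess}}(H^\ff_\Gamma)=\min\{E^\ff(\Lambda),E^\ff(\Gamma)+m\}$. Together with it, part (b) shows that the discrete spectrum is non-empty at every coupling strength. This answers the question of \cite{AG26} for profiles and form factors satisfying (p1) and (p3).
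\end{remark}

\begin{remark}
In Theorem~\ref{th:mono} the monotonicity in (p2) cannot be replaced by $w_{ij}\le0$. Take two particles in a hard guide, a segment $\Gamma_0$, and a non-straight arc $\Gamma_1$ of the same length. Let $w_{12}$ equal $-M$ between the diameters of $\Omega^a_{\Gamma_1}$ and $\Omega^a_{\Gamma_0}$, and zero elsewhere. Then $E(\Gamma_1)>0$, while $E(\Gamma_0)\to-\infty$ as $M\to\infty$. We do not know whether the theorem remains true for two non-planar curves.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{th:mono} -- the first part}\label{s:first}

The goal of this section is the following inequality, valid in any dimension $d\ge2$. Here and below, $c$ and $C$ without indices denote positive constants which may change from line to line.

\begin{proposition}\label{p:main}
Let $I$ be compact and let $\Gamma_0,\Gamma_1$ be as in Theorem~\ref{th:mono}. Let $g_\alpha$, $1\le\alpha\le n$, and $f_{\alpha\beta}$, $1\le\alpha<\beta\le n$, be non-negative non-increasing functions on $[0,\infty)$. Suppose that all the $g_\alpha$ are constant on $[a,\infty)$ and that $g_1$ vanishes there. Then the integral
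\begin{equation}\label{graph}
\mathcal I(\Gamma):=\int_{(\R^d)^n}\prod_\alpha g_\alpha(\dist(y_\alpha,\Gamma))\prod_{\alpha<\beta}f_{\alpha\beta}(|y_\alpha-y_\beta|)\,\D y
\end{equation}
satisfies $\mathcal I(\Gamma_1)\ge\mathcal I(\Gamma_0)$.
\end{proposition}

\subsection{Two geometric facts}

The statements of this subsection hold for curves in a Euclidean space of any dimension. Writing the chord over $J=[s,s']$ as $\int_J\Gamma'$, we get
\begin{equation}\label{defect}
|J|^2-|\Gamma(s)-\Gamma(s')|^2=\frac12\iint_{J^2}|\Gamma'(u)-\Gamma'(u')|^2\,\D u\,\D u'=|J|\min_{z}\int_J|\Gamma'(u)-z|^2\,\D u,
\end{equation}
where $z$ runs over constant vectors. Under (s1) this quantity is at most $|J|^4/12a^2$.

\begin{lemma}\label{l:convex}
Assume {\rm(s1)} and {\rm(s2)}, let $\dist(y,\Gamma)\le b<a$, and put $f(s):=|y-\Gamma(s)|^2$. Then $\{s:f(s)<a^2\}$ is an interval on which $f$ is strictly convex. If $s_*$ is the point where $f$ is minimal, then
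\[
f(s)-f(s_*)\ge c\min\{(s-s_*)^2,1\},\quad s\in I,
\]
with $c>0$ depending on $a$ and $b$ only.
\end{lemma}

\begin{proof}
By (s1) we have $f''\ge2-2\sqrt f/a\ge1-f/a^2$, so $\varphi:=f-a^2$ satisfies $-\varphi''\le\varphi/a^2$. Suppose that $\varphi$ is negative at two points $s_1<s_2$; then $s_2-s_1<\pi a$ by (s2). If $J$ were a component of $\{\varphi>0\}$ between them, we would have $\int_J\varphi'^2\le a^{-2}\int_J\varphi^2$, which contradicts Wirtinger's inequality. Hence $f\le a^2$ on $[s_1,s_2]$. It follows that $f$ is convex there, and therefore $f<a^2$ and $f''>0$. This proves the first claim.

For $|s-s_*|\le\frac12(a-b)$ we have $f''\ge1-b/a$. Since $f'(s_*)(s-s_*)\ge0$, also when $s_*$ is an endpoint of $I$, this gives the estimate near $s_*$. It extends to the rest of $\{f<a^2\}$ by convexity, and outside this set $f-f(s_*)\ge a^2-b^2$.
\end{proof}

\subsection{Passing to two more dimensions}

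Consider integration variables $y_1,\dots,y_n$ and a configuration $p=(p_1,\dots,p_M)$ of fixed points, all in $\R^D$. Let $\mathcal E$ be the set of unordered pairs $\alpha\beta$ with $\alpha\ne\beta$, together with the pairs $\alpha i$; Greek indices run from $1$ to $n$ and Latin ones from $1$ to $M$. For a function $G$ of the variables $r=(r_e)_{e\in\mathcal E}$ we put
\[
Z_D[G](p):=\int_{(\R^D)^n}G(r)\,\D y,\qquad r_{\alpha\beta}=|y_\alpha-y_\beta|^2,\quad r_{\alpha i}=|y_\alpha-p_i|^2,
\]
and we write $\pd_e:=\pd/\pd r_e$.

Given weights $\mathbf c=(c_e)_{e\in\mathcal E}$, put $c_\alpha:=\sum_ic_{\alpha i}$ and let $L$ be the $n\times n$ matrix with the entries $L_{\alpha\beta}=-c_{\alpha\beta}$ for $\alpha\ne\beta$ and $L_{\alpha\alpha}=c_\alpha+\sum_{\beta\ne\alpha}c_{\alpha\beta}$. By the all-minors matrix-tree theorem \cite{Ch82}, the entries of its adjugate matrix are
\begin{equation}\label{forest}
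P_{\alpha\beta}(\mathbf c)=\sum_{(\mathcal F,\mathcal R)}\ \prod_{e\in\mathcal F}c_e\prod_{\gamma\in\mathcal R}c_\gamma .
\end{equation}
Here $\mathcal F$ runs over the forests on the vertex set $\{1,\dots,n\}$ in which $\alpha$ and $\beta$ belong to the same tree, and $\mathcal R$ consists of exactly one vertex from each of the other trees. In particular, $\alpha,\beta\notin\mathcal R$.

\begin{lemma}\label{l:lift}
Let $p^0,p^1$ be configurations in $\R^d$ and $\delta_{ij}:=|p^0_i-p^0_j|^2-|p^1_i-p^1_j|^2$. Let $p(\tau)$, $0\le\tau\le1$, be a continuous family of configurations in $\R^{d+2}$ such that $|p_i(\tau)-p_j(\tau)|^2=|p^0_i-p^0_j|^2-\tau\delta_{ij}$. Then for any smooth compactly supported $G$ on $[0,\infty)^{\mathcal E}$ we have
\begin{equation}\label{lift}
Z_d[G](p^1)-Z_d[G](p^0)=\pi^{-n}\sum_{i<j}\delta_{ij}\sum_{\alpha,\beta}\int_0^1Z_{d+2}\big[\pd_{\alpha i}\pd_{\beta j}P_{\alpha\beta}(-\pd)G\big](p(\tau))\,\D\tau .
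\end{equation}
\end{lemma}

\begin{proof}
We first check the identity for $G(r)=\ee^{-\mathbf c\cdot r}$ with all $c_e>0$. The matrix $L$ is then positive definite, and
\[
\mathbf c\cdot r=\sum_{\alpha,\beta}L_{\alpha\beta}\,y_\alpha\cdot y_\beta-2\sum_{\alpha,i}c_{\alpha i}\,y_\alpha\cdot p_i+\sum_{\alpha,i}c_{\alpha i}|p_i|^2.
\]
The minimum of this expression over $y$ has the form $\sum_{i,j}S_{ij}\,p_i\cdot p_j$ with a symmetric matrix $S$. Its row sums vanish by translation invariance, and for $i\ne j$ we have $S_{ij}=-C_{ij}$, where
\[
C_{ij}:=(\det L)^{-1}\sum_{\alpha,\beta}c_{\alpha i}c_{\beta j}P_{\alpha\beta}(\mathbf c).
\]
Consequently, in any dimension $D$,
\[
Z_D[G](p)=\pi^{nD/2}(\det L)^{-D/2}\exp\Big(-\sum_{i<j}C_{ij}|p_i-p_j|^2\Big).
\]
The $\tau$-derivative of the exponential along $p(\tau)$ brings down the factor $\sum_{i<j}\delta_{ij}C_{ij}$. Its denominator changes $(\det L)^{-d/2}$ into $(\det L)^{-(d+2)/2}$, and in its numerator we may use $c_eG=-\pd_eG$. This gives \eqref{lift}.

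A general $G$ can be written as $G(r)=\ee^{-\sum_er_e}\,\tilde G\big((\ee^{-r_e})_e\big)$ with $\tilde G\in C^\infty([0,1]^{\mathcal E})$. We approximate $\tilde G$ by polynomials in the $C^{n+1}$ norm. This yields linear combinations of the above exponentials whose derivatives up to the order $n+1$ differ from those of $G$ by $o(1)\,\ee^{-\sum_er_e}$, uniformly in $r$. Since $P_{\alpha\beta}$ has degree $n-1$, both sides of \eqref{lift} converge.
\end{proof}

\subsection{Proof of Proposition~\ref{p:main}}

We write $g_\alpha(r)=\Phi_\alpha(r^2)$ and $f_{\alpha\beta}(r)=F_{\alpha\beta}(r^2)$. We may assume that these non-negative non-increasing functions are smooth, that the $F_{\alpha\beta}$ have compact support, and that for some $b<a$ the $\Phi_\alpha$ are constant on $[b^2,\infty)$, with $\Phi_1=0$ there. To see this, average $\Phi_\alpha(\cdot+\delta u)$ and $F_{\alpha\beta}(\cdot+\delta u)$ over $u\in[1,2]$ with a smooth probability density, multiply the latter by an expanding non-increasing cutoff, and use monotone convergence as $\delta\downarrow0$.

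Since one of the two curves is planar, the curves
\[
\Gamma_\tau:=\big(\sqrt{1-\tau}\,\Gamma_0,\ \sqrt\tau\,\Gamma_1\big),\quad 0\le\tau\le1,
\]
can be regarded as lying in $\R^{d+2}$; this interpolation is standard in the study of contractions \cite{BC02}. They have unit speed. They also satisfy (s1) and (s2), because both the squared curvature and the squared chords depend affinely on $\tau$.

Let $s_1,\dots,s_M$ be equally spaced points of $I$ including its endpoints, and put $\varepsilon:=1/M$. We apply Lemma~\ref{l:lift} to $p^0_i=\Gamma_0(s_i)$, $p^1_i=\Gamma_1(s_i)$ and $p_i(\tau)=\Gamma_\tau(s_i)$. The assumption $\Gamma_1\preceq\Gamma_0$ and \eqref{defect} give
\begin{equation}\label{delta}
0\le\delta_{ij}\le\frac{(s_i-s_j)^4}{12a^2}.
\end{equation}
The squared distance from the curve is replaced by the smooth minimum
\[
\varrho_\alpha:=-\varepsilon\ln\Big(\frac1M\sum_i\ee^{-r_{\alpha i}/\varepsilon}\Big),\qquad \min_ir_{\alpha i}\le\varrho_\alpha\le\min_ir_{\alpha i}+\varepsilon\ln M,
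\]
and we set $G_\varepsilon:=\prod_\alpha\Phi_\alpha(\varrho_\alpha)\prod_{\alpha<\beta}F_{\alpha\beta}(r_{\alpha\beta})$. If $G_\varepsilon$ or one of its derivatives is nonzero at a configuration $y$, then $y_1$ is within the distance $a$ of the curve and the other points are within a fixed distance of $y_1$. All the integrations in \eqref{lift} thus run over bounded sets independent of $\varepsilon$ and $\tau$. For the same reason, multiplying $G_\varepsilon$ by a cutoff equal to one on a large ball changes neither side of \eqref{lift}, so the lemma applies to $G_\varepsilon$. By dominated convergence, the left-hand side tends to $\mathcal I(\Gamma_1)-\mathcal I(\Gamma_0)$ as $\varepsilon\to0$.

To examine the right-hand side we put
\[
q_{\alpha i}:=\pd_{\alpha i}\varrho_\alpha=\frac{\ee^{-r_{\alpha i}/\varepsilon}}{\sum_j\ee^{-r_{\alpha j}/\varepsilon}},\qquad\text{so that}\quad\sum_iq_{\alpha i}=1.
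\]
The term of \eqref{forest} labelled by $(\mathcal F,\mathcal R)$ acts on $G_\varepsilon$ by replacing $F_e$ with $-F'_e$ for $e\in\mathcal F$, and $\Phi_\gamma$ with $-\Phi_\gamma'$ for $\gamma\in\mathcal R$. All the factors remain non-negative and bounded uniformly in $\varepsilon$, and $\Phi_\alpha,\Phi_\beta$ are not affected. If $\alpha\ne\beta$, the operator $\pd_{\alpha i}\pd_{\beta j}$ then replaces $\Phi_\alpha\Phi_\beta$ with $\Phi'_\alpha\Phi'_\beta\,q_{\alpha i}q_{\beta j}\ge0$. In view of \eqref{delta}, all the terms of \eqref{lift} with $\alpha\ne\beta$ are therefore non-negative.

If $\alpha=\beta$, the factor $\Phi_\alpha$ is replaced with $(\Phi''_\alpha+\varepsilon^{-1}\Phi'_\alpha)\,q_{\alpha i}q_{\alpha j}$, which vanishes unless $\dist(y_\alpha,\Gamma_\tau)\le b$. For such a $y_\alpha$ let $\Gamma_\tau(s_*)$ be the nearest point of the curve. Since $\min_jr_{\alpha j}\le\dist(y_\alpha,\Gamma_\tau)^2+C\varepsilon$, Lemma~\ref{l:convex} gives
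\[
q_{\alpha i}\le C\exp\big(-c\,\varepsilon^{-1}\min\{(s_i-s_*)^2,1\}\big).
\]
Using \eqref{delta} and treating the points with $|s_i-s_*|\le\varepsilon^{1/3}$ separately from the others, we obtain
\[
\sum_{i<j}\delta_{ij}\,q_{\alpha i}q_{\alpha j}\le C\sum_i(s_i-s_*)^4q_{\alpha i}\le C\varepsilon^{4/3}+CM\ee^{-c\varepsilon^{-1/3}},
\]
uniformly in $y_\alpha$ and $\tau$. The number of pairs $(\mathcal F,\mathcal R)$ depends on $n$ only, so the terms with $\alpha=\beta$ add up to $\OO(\varepsilon^{1/3})$. Letting $\varepsilon\to0$ we get $\mathcal I(\Gamma_1)-\mathcal I(\Gamma_0)\ge0$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Completing the proof of Theorem~\ref{th:mono}}\label{s:second}

We begin with two reductions. First, it is enough to consider a compact $I$. If $I=\R$, then $|\Gamma(s)|\to\infty$ as $|s|\to\infty$ by (s2). The form referring to the arc $\Gamma|_{[-n,n]}$ is not smaller than $Q_\Gamma$, and on any given compactly supported test function the two coincide for large $n$. Hence $E(\Gamma|_{[-n,n]})\to E(\Gamma)$.

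Second, we may assume that the potentials are bounded and continuous. The functions $\int_1^2w_{ij}(r+u/n)\,\D u$ have these properties, are non-decreasing in $r$, and decrease to $w_{ij}(r)$ as $n\to\infty$. The same construction applies to $v_j$ and preserves its vanishing on $[a,\infty)$. The corresponding forms decrease to $Q_\Gamma$ on their common domain, so each min-max value converges monotonically, and so do the traces in part (b).

Let $B=(B_1,\dots,B_N)$ be the Brownian motion generated by $-T$, and let $\mathbb W$ be its path measure with $B(0)$ distributed according to the Lebesgue measure. For a soft guide, let $f_\Gamma$ be the indicator function of $(\Omega^a_\Gamma)^N$. The Feynman--Kac formula reads
\begin{equation}\label{FK}
(f_\Gamma,\ee^{-tH_\Gamma}f_\Gamma)=\int f_\Gamma(B(0))f_\Gamma(B(t))\exp\Big(-\int_0^t(V_\Gamma+W)(B(u))\,\D u\Big)\D\mathbb W.
\end{equation}
If the time integral is replaced by a Riemann sum, the right-hand side becomes an integral of the form \eqref{graph}. Its variables are the positions of the particles at the division times. The factors $f_{\alpha\beta}$ are heat kernels, exponentials of negative multiples of the $w_{ij}$, or constants. The factors $g_\alpha$ are exponentials of non-positive multiples of the $v_j$, multiplied at the first and the last time by the indicator of $[0,a)$. Proposition~\ref{p:main} and dominated convergence therefore give
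\begin{equation}\label{semigroup}
(f_{\Gamma_0},\ee^{-tH_{\Gamma_0}}f_{\Gamma_0})\le(f_{\Gamma_1},\ee^{-tH_{\Gamma_1}}f_{\Gamma_1})\le\|f_{\Gamma_1}\|^2\,\ee^{-tE(\Gamma_1)}.
\end{equation}

It remains to note that any nonzero $f\ge0$ in $L^2$ satisfies
\begin{equation}\label{rate}
-\lim_{t\to\infty}t^{-1}\ln(f,\ee^{-tH_\Gamma}f)=E(\Gamma).
\end{equation}
Indeed, the left-hand side is the bottom $E_f$ of the support of the spectral measure of $f$. For a bounded compactly supported $g$ we have $|g|\le C\ee^{-T}f$. Since the exponent in \eqref{FK} is non-negative, dropping its part referring to the first and the last unit of time yields
\[
(g,\ee^{-tH_\Gamma}g)\le C^2(f,\ee^{-(t+2)H_\Gamma}f).
\]
The spectral measures of a dense set of vectors are thus supported in $[E_f,\infty)$, which proves \eqref{rate}. Together with \eqref{semigroup} this gives part (a) for soft guides.

For a hard guide, $\operatorname{Tr}\ee^{-tH_\Gamma}$ is the integral of $\exp(-\int_0^tW(B(u))\,\D u)$ over the Brownian loops of duration $t$ which stay in $(\Omega^a_\Gamma)^N$. Fix $b<a$, replace the time integral by a dyadic Riemann sum, and replace the constraint by the requirement that $\dist(B_j(u),\Gamma)\le b$ for all $j$ at the division times. The result is again of the form \eqref{graph}. The inequality of Proposition~\ref{p:main} survives the refinement of the division by dominated convergence and continuity of the paths, and it survives the limit $b\uparrow a$ by monotone convergence. This proves part (b), and letting $t\to\infty$ we obtain part (a) for hard guides. \qed

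%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{th:bind}}\label{s:binding}

From now on $\Lambda$ is the first coordinate axis and we write $x=(x^\parallel,x^\perp)\in\R\times\R^{d-1}$. By $\mathcal B_r$ we denote the ball of radius $r$ about the origin of $\R^{d-1}$, and a radial function on $\R$ means an even one. We fix a function $\chi\in C_0^\infty((-1,1))$ with values in $[0,1]$ which equals one near zero.

\subsection{A wrinkled line}\label{ss:wrinkle}

Since $\Gamma$ is not straight, after a shift of the parameter there are $s_0>0$, $\eta>0$ and a unit vector $\mathbf n$ such that $\mathbf n\cdot\Gamma''\ge2\eta$ on $[-2s_0,2s_0]$; note that $\eta\le1/(2a)$. For $k\in(2\pi/s_0)\mathbb N$ we put
\[
\theta_k(s):=\begin{cases}\eta k^{-1}\sin ks&\text{if }|s|\le s_0,\\0&\text{otherwise.}\end{cases}
\]
Let $\Lambda_k$ be the unit-speed curve in the plane of the first two coordinates which has the tangent angle $\theta_k$ and satisfies $\Lambda_k(-s_0)=(-s_0,0)$. The integral of $\sin\theta_k$ over each period vanishes. Hence $\Lambda_k$ is a graph over $\Lambda$ of height $\OO(k^{-2})$ which coincides with $\Lambda$ for $|x^\parallel|\ge s_0$. Its excess length is
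\begin{equation}\label{excess}
\ell_k:=\int_\R(1-\cos\theta_k)\,\D s=\tfrac12\eta^2s_0\,k^{-2}(1+o(1)).
\end{equation}
Its curvature is at most $\eta$ and its chords are at least $|s-s'|\cos(\eta/k)$. For large $k$ it thus satisfies (s1) and (s2), both as they stand and with $a$ replaced by $2a$.

\begin{lemma}\label{l:wrinkle}
For all large $k$ we have $\Gamma\preceq\Lambda_k$.
\end{lemma}

\begin{proof}
We have to show that for every interval $J$ the quantity \eqref{defect} is at least as large for $\Gamma$ as for $\Lambda_k$. If $J$ does not meet $(-s_0,s_0)$, it vanishes for $\Lambda_k$. If $J\subset[-2s_0,2s_0]$, we use
\[
|\Lambda_k'(u)-\Lambda_k'(u')|\le\eta|u-u'|\le|\Gamma'(u)-\Gamma'(u')|,\quad u,u'\in J.
\]
In the remaining case $J$ contains $[s_0,2s_0]$ or $[-2s_0,-s_0]$. The minimum in \eqref{defect} is then at least $\eta^2s_0^3/3$ for $\Gamma$, while for $\Lambda_k$ it is at most $\int\theta_k^2\,\D s=\eta^2s_0k^{-2}$.
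\end{proof}

As $\Lambda_k$ is planar, Theorem~\ref{th:mono} gives $E(\Gamma)\le E(\Lambda_k)$. For part (a) it is therefore enough to prove that
\begin{equation}\label{goal}
E(\Lambda_k)<E(\Lambda)\quad\text{for all large }k.
\end{equation}

The reason for \eqref{goal} is that the wrinkle adds volume to the guide. For $0<r\le a$ the sets $\Omega^r_{\Lambda_k}$ and $\Omega^r_\Lambda$ differ only within the layer
\begin{equation}\label{layer}
|x^\parallel|\le s_0+a,\qquad\big||x^\perp|-r\big|\le Ck^{-2}.
\end{equation}
By Lemma~\ref{l:convex} the parallel coordinates in $\Omega^r_{\Lambda_k}$ are one-to-one. Their Jacobian equals one plus a linear function of the transverse variable, so the volume of a piece of the tube is its length times $|\mathcal B_r|$. Consequently,
\begin{equation}\label{volume}
\int_{\R^d}\big(\mathbf 1_{\Omega^r_{\Lambda_k}}-\mathbf 1_{\Omega^r_\Lambda}\big)\D x=\ell_k|\mathcal B_r|.
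\end{equation}

\begin{lemma}\label{l:gain}
Let $v$ satisfy {\rm(p1)}. Let $\rho\ge0$ be a radial function with $\sqrt\rho\in H^1(\R^{d-1})$ which is bounded away from zero on $\mathcal B_{2a}$. Then for all large $k$ we have
\begin{equation}\label{gain}
\int_{\R^d}\big\{v(\dist(x,\Lambda_k))-v(|x^\perp|)\big\}\rho(x^\perp)\,\D x<0.
\end{equation}
\end{lemma}

\begin{proof}
Being a radial element of $W^{1,1}(\R^{d-1})$, the function $\rho$ is continuous in the radius $r>0$, and $r^{d-2}\rho(r)$ is bounded. We have $v(r)=-\nu((r,a])$ for a finite nonzero measure $\nu\ge0$ on $(0,a]$. The integral in \eqref{gain} thus equals $-\int D_k(r)\,\D\nu(r)$, where
\[
D_k(r):=\int_{\R^d}\big(\mathbf 1_{\Omega^r_{\Lambda_k}}-\mathbf 1_{\Omega^r_\Lambda}\big)\rho(x^\perp)\,\D x.
\]
By \eqref{layer} we have $|D_k(r)|\le Ck^{-2}$ uniformly in $r$. For a fixed $r$, \eqref{layer}, \eqref{volume} and the continuity of $\rho$ give $D_k(r)=\rho(r)\ell_k|\mathcal B_r|+o(k^{-2})$. By \eqref{excess} and dominated convergence, the integral in \eqref{gain} divided by $\ell_k$ tends to $-\int\rho(r)|\mathcal B_r|\,\D\nu(r)<0$.
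\end{proof}

\subsection{Thresholds and the ground state of the straight guide}

For a set $S$ of particles let $H_{\Gamma,S}$ be the Hamiltonian of this subsystem, $E_S(\Gamma)$ its spectral bottom, and $\mu_S:=E_S(\Lambda)$, with $\mu_\emptyset:=0$. In the soft case $\mu^0_S$ denotes the spectral bottom with the channel potentials removed; in the hard case we put $\mu^0_S:=+\infty$. Since $w_{ij}\le0$, product trial functions give
\begin{equation}\label{subadd}
E_{S'\cup S''}(\Gamma)\le E_{S'}(\Gamma)+E_{S''}(\Gamma)
\end{equation}
for disjoint $S',S''$, with equality if these two sets do not interact. Let $\Sigma_S(\Gamma)$ be the minimum of the right-hand side over the splittings of $S$ into two non-empty parts, or $+\infty$ if $|S|=1$. We call $S$ \emph{connected} if the pairs with $w_{ij}\not\equiv0$ make it a connected graph.

In the straight guide the longitudinal coordinate $X$ of the centre of mass separates,
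\[
H_{\Lambda,S}=-\frac{\pd_X^2}{2m_S}+h_S,\qquad m_S:=\sum_{j\in S}m_j,
\]
where $h_S$ acts in the remaining variables and $\inf\sigma(h_S)=\mu_S$. We need the following bounds of HVZ type.

\begin{lemma}\label{l:hvz}
We have $\inf\sigma_{\mathrm{ess}}(h_S)\ge\min\{\Sigma_S(\Lambda),\mu^0_S\}$. Under {\rm(s1)--(s3)} we also have $\inf\sigma_{\mathrm{ess}}(H_{\Gamma,S})\ge\min\{\Sigma_S(\Gamma),\mu_S\}$.
\end{lemma}

\begin{proof}
We use Persson's theorem and the IMS formula \cite[Chap.~3]{CFKS}. By the former it is enough to estimate the forms on functions supported outside a ball of a large radius $R'$. Take smooth $\chi_1,\chi_2$ with $\chi_1^2+\chi_2^2=1$, $\chi_2=0$ on $[0,1]$, and $\chi_1=0$ on $[2,\infty)$. To each graph $\mathcal G$ on $S$ we assign the function
\[
\prod_{ij\in\mathcal G}\chi_1(|x_i-x_j|/R)\prod_{ij\notin\mathcal G}\chi_2(|x_i-x_j|/R).
\]
These functions form a quadratic partition of unity, independent of $X$, with the localization error $\OO(R^{-2})$. If $\mathcal G$ is not connected, then on the support of its function $S$ splits into two groups at a distance at least $R$. The form is there bounded below by $\Sigma_S-o(1)$ as $R\to\infty$.

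If $\mathcal G$ is connected, the configuration has diameter at most $2NR$; let $R'$ be large compared to $R$. In the case of $h_S$ all the particles are then outside $\Omega^a_\Lambda$, which gives the bound $\mu^0_S$. In the case of $H_{\Gamma,S}$ they are all far from the origin. We localize further in the direction of the position of one particle, using two functions each of which vanishes near the direction of one of the halflines in (s3). This costs $\OO(R'^{-2})$. In each of the two pieces only one halfline can be within the distance $a$ of a particle, and replacing $\Gamma$ by the line containing it gives the bound $\mu_S$. We finish by letting $R'\to\infty$ and then $R\to\infty$.
\end{proof}

\begin{lemma}\label{l:cluster}
If $S$ is connected, $\mu_S$ is an isolated eigenvalue of $h_S$.
\end{lemma}

\begin{proof}
We first show that $\mu_S<\mu_S^0$ in the soft case, using the averaging over translations from \cite{GLL01}. Fix $j\in S$. Since $d-1\le2$, the transverse potential $v_j$ has a negative eigenvalue. Hence there is a real $\xi\in C_0^\infty(\R^d)$ with $\|\xi\|=1$ and
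\[
\frac1{2m_j}\|\nabla\xi\|^2+\int_{\R^d}v_j(|x^\perp|)\,\xi^2\,\D x=:-\delta<0.
\]
Let $Q^0$ be the form of the subsystem without the channel, and let $U_z$ translate all its particles by $z\in\R^d$. For a normalized $\psi$ put $\psi_z:=\xi(x_j)U_z\psi$. Then $\int\|\psi_z\|^2\,\D z=1$ and
\begin{equation}\label{average}
\int_{\R^d}\big\{Q^0[\psi_z]+(\psi_z,v_j(|x_j^\perp|)\psi_z)\big\}\D z=Q^0[\psi]-\delta,
\end{equation}
because $Q^0$ is translation invariant and the cross term contains the factor $\int\xi\nabla\xi=0$. The other channel potentials are non-positive, so $\mu_S\le\mu^0_S-\delta$.

By Lemma~\ref{l:hvz} it remains to check that $\mu_S<\Sigma_S(\Lambda)$, and we proceed by induction on $|S|$. There is nothing to prove for $|S|=1$. Given a splitting of $S$, there are connected components $S_1$ of the first part and $S_2$ of the second which interact. By the induction hypothesis, $h_{S_1}$ and $h_{S_2}$ have ground states $\Psi_1$ and $\Psi_2$, which can be chosen strictly positive. We evaluate the form of $h_{S_1\cup S_2}-\mu_{S_1}-\mu_{S_2}$ on $\Psi_1\Psi_2\,\chi((X_1-X_2)/R)$, where $X_1,X_2$ are the longitudinal centres of mass. The cutoff contributes $\OO(R^{-1})$, while the interaction between the two groups contributes at most $-c$ for all large $R$. Thus $\mu_{S_1\cup S_2}<\mu_{S_1}+\mu_{S_2}$. Adding the remaining components by means of \eqref{subadd}, we get the strict inequality for the given splitting.
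\end{proof}

\subsection{Completing the proof of part (a)}

The energies of the connected components add up, so we may suppose that the whole system is connected. Let $\mu:=E(\Lambda)$, and let $\Psi$ be the normalized ground state from Lemma~\ref{l:cluster}, regarded as a function of all the coordinates which does not depend on $X$. The potentials belong to the Kato class, so $\Psi$ can be chosen continuous and strictly positive \cite{AS82}. Being unique, it is invariant under simultaneous orthogonal transformations of the $x^\perp_j$. For $R\ge1$ the function $u:=\chi(X/R)\Psi$ belongs to $D(H_\Lambda)$ and satisfies
\begin{equation}\label{cutoff}
Q_\Lambda[u]-\mu\|u\|^2=\OO(R^{-1}).
\end{equation}

\emph{Soft guides.} Let $\rho_j$ be the integral of $\Psi^2$ over all the positions except $x_j$. By translation invariance it is a function of $x_j^\perp$ only. It is radial and locally bounded away from zero, and $\sqrt{\rho_j}\in H^1(\R^{d-1})$ by the Schwarz inequality. From \eqref{cutoff} and dominated convergence we get
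\[
\lim_{R\to\infty}\big(Q_{\Lambda_k}[u]-\mu\|u\|^2\big)=\sum_j\int_{\R^d}\big\{v_j(\dist(x,\Lambda_k))-v_j(|x^\perp|)\big\}\rho_j(x^\perp)\,\D x.
\]
By Lemma~\ref{l:gain} this is negative for large $k$, which proves \eqref{goal}.

\emph{Hard guides.} Put $\mathbf e:=(0,x^\perp/|x^\perp|)$. By Lemma~\ref{l:convex}, applied with $2a$ in place of $a$, the points with $a/2<|x^\perp|<3a/2$ have a unique nearest point on $\Lambda_k$. Hence $\dist(\cdot,\Lambda_k)$ is $C^1$ there. Its gradient is $\mathbf e+\OO(k^{-1})$, since $\Lambda_k$ has slope $\OO(k^{-1})$ and height $\OO(k^{-2})$. The implicit function theorem shows that $\Omega^a_{\Lambda_k}=\{|x^\perp|<a+\zeta_k(x^\parallel,\mathbf e)\}$ for a $C^1$ function $\zeta_k$ vanishing for $|x^\parallel|>s_0+a$. By \eqref{layer} and \eqref{volume},
\begin{equation}\label{zeta}
\zeta_k=\OO(k^{-2}),\qquad\nabla\zeta_k=\OO(k^{-1}),\qquad\int_{\pd\Omega^a_\Lambda}\zeta_k=\ell_k|\mathcal B_a|+\OO(k^{-4}).
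\end{equation}
We define the vector fields
\[
Y(x):=\zeta_k(x^\parallel,\mathbf e)\,\chi\big(k(|x^\perp|-a)\big)\,\mathbf e,\qquad\mathbf Y(x_1,\dots,x_N):=(Y(x_1),\dots,Y(x_N)),
\]
so that $\mathbf Y=\OO(k^{-2})$ and $D\mathbf Y=\OO(k^{-1})$. For large $k$ the maps $\mathrm{id}+\tau\mathbf Y$, $0\le\tau\le1$, are diffeomorphisms of $\R^{dN}$, and $\mathrm{id}+\mathbf Y$ takes $(\Omega^a_\Lambda)^N$ onto $(\Omega^a_{\Lambda_k})^N$. Extending all functions by zero, we choose the trial function $\tilde u:=u\circ(\mathrm{id}+\mathbf Y)^{-1}$.

The domain $(\Omega^a_\Lambda)^N$ is convex, and by (p2) and $d\le3$ the potential $W$ is infinitesimally bounded with respect to $T$. Hence $u\in H^2((\Omega^a_\Lambda)^N)$ and $Wu\in L^2$. Let $\mathcal S_k$ be the set of configurations in which some particle satisfies $|x_j^\parallel|\le s_0+a$ and $||x_j^\perp|-a|\le k^{-1}$. The field $\mathbf Y$ vanishes outside $\mathcal S_k$, so the above diffeomorphisms preserve this set. We put
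\[
\varepsilon_k:=\int_{\mathcal S_k}\big(\Psi^2+|\nabla\Psi|^2+|W\Psi|^2\big)\D x.
\]
By translation invariance the integrand is integrable over any region in which one of the $x_j^\parallel$ is bounded, and $\mathcal S_k$ shrinks to a null set. Thus $\varepsilon_k\to0$. Inside the guide, $u$, $\nabla u$, $Wu$ and $Tu$ are bounded pointwise by $C(\Psi+|\nabla\Psi|+|W\Psi|)$, so the error terms below are uniform in $R\ge1$.

The difference $\tilde u-u$ is supported in $\mathcal S_k$. Integrating along the segments from $x$ to $x+\mathbf Y(x)$, we find $\|\tilde u-u\|\le Ck^{-2}\varepsilon_k^{1/2}$. Since $W\le0$, it follows that
\begin{equation}\label{pot}
\int(W-\mu)(\tilde u^2-u^2)\le2\int(W-\mu)u\,(\tilde u-u)+|\mu|\,\|\tilde u-u\|^2\le Ck^{-2}\varepsilon_k.
\end{equation}
For the kinetic energy we write $T=-\dv A\nabla$, where $A$ is the diagonal matrix with the entries $1/(2m_j)$. Changing variables and expanding to the first order in $D\mathbf Y$, we get
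\[
\int\nabla\tilde u\cdot A\nabla\tilde u-\int\nabla u\cdot A\nabla u=\int\big\{(\dv\mathbf Y)\,\nabla u\cdot A\nabla u-2\nabla u\cdot(D\mathbf Y)A\nabla u\big\}+\OO(k^{-2}\varepsilon_k).
\]
In $(\Omega^a_\Lambda)^N$ the expression in braces equals
\[
\dv\big\{(\nabla u\cdot A\nabla u)\mathbf Y-2(\mathbf Y\cdot\nabla u)A\nabla u\big\}-2(\mathbf Y\cdot\nabla u)\,Tu.
\]
The last term contributes $\OO(k^{-2}\varepsilon_k)$. On the face of the boundary where $x_j\in\pd\Omega^a_\Lambda$, the gradient of $u$ is normal and the normal component of $\mathbf Y$ is $\zeta_k(x_j)$. The divergence therefore contributes the sum over these faces of the integrals of $-\zeta_k(x_j)|\nabla_ju|^2/(2m_j)$.

Let $\Pi_j$ be the integral of $|\nabla_j\Psi|^2/(2m_j)$ over the other positions at a fixed $x_j\in\pd\Omega^a_\Lambda$. By the symmetries of $\Psi$ it does not depend on $x_j$. Moreover, $\Pi_j>0$. Otherwise the extension of $\Psi$ by zero in the variable $x_j$ would be a nonzero, non-negative weak solution of $(T+W-\mu)\Psi=0$ in a connected domain which vanishes on an open subset, contrary to Harnack's inequality \cite{AS82}. Combining this with \eqref{cutoff}--\eqref{pot}, we arrive at
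\[
\limsup_{R\to\infty}\big(Q_{\Lambda_k}[\tilde u]-\mu\|\tilde u\|^2\big)\le-\ell_k|\mathcal B_a|\sum_j\Pi_j+o(k^{-2}).
\]
By \eqref{excess} the right-hand side is negative for large $k$. This proves \eqref{goal}, and with it part (a).

\subsection{Proof of part (b)}

We show by induction on $|S|$ that $E_S(\Gamma)$ is an isolated eigenvalue of $H_{\Gamma,S}$. It is then simple, with a strictly positive eigenfunction, because the configuration space is connected. If $S$ is not connected, $H_{\Gamma,S}$ is a tensor sum of the Hamiltonians of smaller systems, and the claim follows.

Let $S$ be connected. For any splitting into $S'$ and $S''$, the product of the two positive ground states has a strictly negative mutual interaction energy, so the inequality \eqref{subadd} is strict. Hence $E_S(\Gamma)<\Sigma_S(\Gamma)$. Part (a) gives $E_S(\Gamma)<\mu_S$, and Lemma~\ref{l:hvz} then shows that $E_S(\Gamma)<\inf\sigma_{\mathrm{ess}}(H_{\Gamma,S})$. \qed

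%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{th:field}}\label{s:field}

By (p3) the function $K$ is bounded and continuous. It is non-negative, being non-increasing in $|x|$ and vanishing as $|x|\to\infty$, and we have
\begin{equation}\label{Kint}
\int_\R\sup_xK(x,t)\,\D t=2\|\lambda/\sqrt\omega\|^2<\infty.
\end{equation}
Let $\phi_0$ be the Fock vacuum and $V_\Gamma:=v(\dist(\cdot,\Gamma))$. For $f\in L^2(\R^d)$, $f\ge0$, and a bounded function $F$ of the particle position, the Feynman--Kac--Nelson formula \cite[Chap.~6]{LHB11} states that
\begin{equation}\label{FKN}
\big(\ee^{-tH^\ff_\Gamma}f\otimes\phi_0,\,F\,\ee^{-tH^\ff_\Gamma}f\otimes\phi_0\big)=\int f(B(-t))\,F(B(0))\,f(B(t))\,\ee^{\mathcal A_t}\,\D\mathbb W,
\end{equation}
where $B$ is the two-sided Brownian motion generated by $\Delta$ and
\[
\mathcal A_t:=-\int_{-t}^tV_\Gamma(B(u))\,\D u+\frac12\int_{-t}^t\!\int_{-t}^tK\big(B(u)-B(u'),u-u'\big)\D u\,\D u'.
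\]

For part (a) we repeat the argument of Sec.~\ref{s:second} with $F=1$ and $f=\mathbf 1_{\Omega^a_\Gamma}$. The Riemann sums of the double integral add to \eqref{graph} a non-increasing factor for each pair of division times, so \eqref{semigroup} holds for the vectors $f\otimes\phi_0$. So does \eqref{rate}, for the following reason. Both terms of $\mathcal A_t$ are non-negative, so the comparison of $f\otimes\phi_0$ with $g\otimes\phi_0$, for bounded compactly supported $g\ge0$, works as before. Furthermore, in the Schr\"odinger representation of the field we have $\phi_0=1$, the semigroup preserves positivity \cite{LHB11}, and the vectors dominated pointwise by some $g\otimes1$ are dense. This proves part (a).

In view of part (a) and Lemma~\ref{l:wrinkle}, for part (b) it suffices to show that $E^\ff(\Lambda_k)<\mu:=E^\ff(\Lambda)$ for large $k$. We do not assume that the straight guide has a ground state at a fixed momentum, and work instead with the vectors $\psi_t$ obtained by normalizing $\ee^{-tH^\ff_\Lambda}f\otimes\phi_0$, where $f$ is the indicator of the unit ball. Let $Q^\ff_\Gamma$ be the quadratic form of $H^\ff_\Gamma$. By \eqref{rate} and the spectral theorem, $Q^\ff_\Lambda[\psi_t]\to\mu$ as $t\to\infty$.

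Let $\rho_t$ be the probability density of $x^\perp$ in the state $\psi_t$; it is radial by \eqref{FKN}. The sum of the last three terms of $H^\ff_\Lambda$ is bounded below, so the kinetic energy of $\psi_t$ stays bounded and $\sqrt{\rho_t}$ is bounded in $H^1(\R^{d-1})$. Along a sequence $t\to\infty$ we thus have $\rho_t\to\rho$ in $L^1_{\mathrm{loc}}$, where $\rho$ is radial and $\sqrt\rho\in H^1$.

We claim that $\rho$ is bounded away from zero on $\mathcal B_{2a}$. Let $\mu^0$ be the spectral bottom without the channel, and let $U_z$ now translate the particle together with the field. The identity \eqref{average} remains valid and gives $\mu<\mu^0$. Since $\int v(|x^\perp|)\rho_t\,\D x^\perp\le Q^\ff_\Lambda[\psi_t]-\mu^0$, we infer that
\begin{equation}\label{mass}
\int_{\mathcal B_a}\rho_t\,\D x^\perp\ge c\quad\text{for all large }t.
\end{equation}
Next we delete from $\mathcal A_t$ all the contributions in which $u$ or $u'$ belongs to $(-1,1)$. By \eqref{Kint} this changes $\mathcal A_t$ by a quantity bounded uniformly in $t$ and in the path. Under the modified path measure, conditioned on the path outside $(-1,1)$, the point $B(0)$ is Gaussian with the mean $\frac12(B(-1)+B(1))$ and a fixed covariance. It follows from \eqref{FKN} that
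\[
C^{-1}\,\gamma*\nu_t\le\rho_t\le C\,\gamma*\nu_t,\quad t>1,
\]
where $\gamma$ is a fixed Gaussian density and the $\nu_t$ are probability measures on $\R^{d-1}$. The upper bound and \eqref{mass} show that the $\nu_t$-measure of some fixed ball stays bounded away from zero. The lower bound then gives $\rho_t\ge c$ on $\mathcal B_{2a}$, which proves the claim.

Now fix any $k$ so large that \eqref{gain} holds for this $\rho$. Let $\xi:=\chi(\cdot/R)$, with $R$ so large that $\xi=1$ on $[-s_0-a,s_0+a]$, and put $\psi_{t,z}:=\xi(x^\parallel)U_{(z,0)}\psi_t$ for $z\in\R$. Since $H^\ff_\Lambda$ commutes with the longitudinal translations, the computation which led to \eqref{average} gives
\[
\int_\R\big(Q^\ff_{\Lambda_k}[\psi_{t,z}]-\mu\|\psi_{t,z}\|^2\big)\D z=\|\xi\|^2\big(Q^\ff_\Lambda[\psi_t]-\mu\big)+\|\xi'\|^2+\int_{\R^d}(V_{\Lambda_k}-V_\Lambda)\rho_t(x^\perp)\,\D x.
\]
As $t\to\infty$ along our sequence, the first term on the right tends to zero and the last one to the negative number \eqref{gain}, which does not depend on $R$. The middle term is $\OO(R^{-1})$. Choosing first $R$ and then $t$ large, we make the integral on the left negative, so its integrand is negative for some $z$. Hence $E^\ff(\Gamma)\le E^\ff(\Lambda_k)<\mu$, which concludes the proof. \qed

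%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
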